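\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf UNIVERSAL HYPERSURFACES AND\\[4pt] THE KNUDSEN-MUMFORD EXPANSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Phong, Ross and Sturm which expresses the two leading Knudsen-Mumford coefficients of $\det\pi_*L^k$ as Deligne pairings. Both formulas follow from one induction on the relative dimension. The family is cut by all hypersurfaces of a given degree at once, and the resulting isomorphism descends to the base because a unit on affine space is constant. The isomorphisms are integral and commute with base change.
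\end{abstract}

\section{Introduction}

Consider a proper flat morphism $\pi:X\to B$ of relative dimension $n$, polarized by a line bundle $L$. Knudsen and Mumford \cite{KM} showed that the determinant of $\pi_*L^k$ is polynomial in $k$, with coefficients $\lambda_j$ which are line bundles on $B$:
\begin{equation}\label{KM}
\det\pi_*L^k\ \cong\ \bigotimes_{j=0}^{n+1}\lambda_j^{\binom kj}\qquad(k\gg0).
\end{equation}
Deligne \cite{De} computed $\lambda_2$ and $\lambda_1^2$ for families of curves, and Zhang \cite{Z} identified the leading coefficient in every dimension. The purpose of this note is to give a simple proof of the general result of Phong, Ross and Sturm \cite[Theorem 1]{PRS}.

\begin{theorem}\label{main}
Suppose that $X$ and $B$ are integral schemes, that $\pi:X\to B$ is proper and flat of relative dimension $n\ge0$, and that $L$ is very ample on each fiber. Then there are canonical isomorphisms, compatible with base change,
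\begin{enumerate}
\item[(1)] $\lambda_{n+1}\cong\la L,\dots,L\ra_{X/B}$;
\item[(2)] $\lambda_n^2\cong\la L^nK^{-1},L,\dots,L\ra_{X/B}$, provided that $X$ and $B$ are smooth varieties. Here $K=K_X\otimes\pi^*K_B^{-1}$.
\end{enumerate}
\end{theorem}

{\it Remark 1.} The precise statement is Theorem \ref{precise} in \S4, which also yields (\ref{KM}). We do not assume that $B$ is compact or normal, or that $L$ is generated by its sections over $B$.

\medskip
{\it Remark 2.} The theorem gives $\lambda_{n+1}^n\otimes\lambda_n^{-2}\cong\la K,L,\dots,L\ra$. This is the identity used in \cite{PRS} to write the CM line bundle in terms of Deligne pairings.

\medskip
From \cite{PRS} we keep the formulation by finite differences and the induction on $n$. There, $X$ is cut by $n$ generic hyperplanes, and most of the work is to show that the result is independent of them. This takes a refinement of Bertini's theorem, a comparison of signs under permutations, Riemann-Roch on curves, and a limit along a pencil.

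Other approaches go through larger theories. Ducrot \cite{Du} obtains the Deligne pairing from a cube structure on the determinant of cohomology (see also \cite[Appendix A]{BE} and \cite{Do}). Part (2) can be deduced from this by Serre duality, as Deligne does for curves, but the work then lies in constructing the cube structure. Eriksson and Freixas i Montplet \cite{EF2} determine all the $\lambda_j$, as $\mathbf Q$-line bundles, from a functorial Riemann-Roch theorem.

The idea of replacing a chosen divisor by the universal one, and then descending, is due to Elkik \cite{El}; see also Mu\~noz Garc\'\i a \cite{MG}. The closest argument to ours is in Xia's preprint \cite{X}, which applies this idea inductively to determinant bundles and to a Riemann-Roch isomorphism of $\mathbf Q$-line bundles. Those authors work over the projective space of divisors, so they must remove a twist by $\cO(1)$. They also check additivity in the auxiliary ample bundles.

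We simplify the method in three ways. We work over the {\it affine} space of equations, where there is no twist and descent is a statement about units of a polynomial ring (Lemma \ref{descent}). We observe that both parts of the theorem obey the {\it same} recursion (Lemma \ref{recursion}). Finally, we use only two consecutive degrees, determined by the Hilbert polynomial. As a result no signs have to be computed, and the only compatibility to check is with base change.

\section{Review of the Deligne pairing and of duality}

We call a triple $(L,X,B)$ as in Theorem \ref{main} a {\it family}; its fibers have pure dimension $n$. We call it a {\it smooth family} if $X$ and $B$ are smooth varieties, although its fibers may be singular. The map $\pi$ is automatically of finite presentation \cite[I.3.4.7]{RG} and locally projective, so no Noetherian hypothesis is needed. {\it Functorial} means compatible with all cartesian morphisms $(L',X',B')\to(L,X,B)$ of families, or of smooth families when $K$ is involved. Pull-backs of $L$ are again denoted by $L$.

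Tensor products of line bundles {\it on the base} will be written additively. An identity between integer linear combinations of such bundles then gives a canonical isomorphism. We use the following standard facts.

\medskip
{\bf The pairing} (\cite{De,El,MG,Z}; see \cite[\S6]{EF1} for a general base). To line bundles $L_0,\dots,L_n$ on $X$ is attached a line bundle $\la L_0,\dots,L_n\ra_{X/B}$ on $B$. It commutes with base change, as do the isomorphisms below.
\begin{enumerate}
\item[(P1)] It is multilinear with respect to tensor products.
\item[(P2)] If $n\ge1$, a section of $L_n$ which cuts out a relative effective Cartier divisor $D$ determines an isomorphism
$\la L_0,\dots,L_n\ra_{X/B}\cong\la L_0|_D,\dots,L_{n-1}|_D\ra_{D/B}$.
\item[(P3)] If $n=0$, it is the norm. That is, locally on $B$ a generator $e$ of $M$ gives a generator $\la e\ra$ of $\la M\ra$, and $\la fe\ra=N(f)\la e\ra$ for a unit $f$. Here $N(f)$ is the determinant of multiplication by $f$ on $\pi_*\cO_X$.
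\end{enumerate}

{\bf Duality} (\cite{Kl}, \cite[Ch.~3]{C}, \cite[\S6.4]{Li}). For a smooth family, $K=K_{X/B}$ is the relative dualizing sheaf. It commutes with base change, as do the isomorphisms below.
\begin{enumerate}
\item[(K1)] A section of a line bundle $M$ which cuts out a relative effective Cartier divisor $D$ determines the adjunction isomorphism $K_{D/B}\cong(K\otimes M)|_D$.
\item[(K2)] If $n=0$, then $\pi_*K\cong(\pi_*\cO_X)^\vee$.
\end{enumerate}

{\bf Uniform vanishing} (Gotzmann \cite{G}; see \cite[Theorem 4.3.2]{BH}). Given a polynomial $P$, there is an integer $r\ge1$ such that $H^i(Y,\cO(k))=0$ for all $i>0$, all $k\ge r$, and every closed subscheme $Y$ with Hilbert polynomial $P$ of any projective space over a field. Let $r(P)$ be the least such integer.

From now on $P$ is the Hilbert polynomial of the fibers of our family, and $r=r(P)$. For $k\ge r$ the sheaf $\pi_*L^k$ is locally free and commutes with base change. Note that $P$, and hence $r$, is unchanged by base change.

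\section{The universal hypersurface}

Assume $n\ge1$ and fix $m\ge r$. Let $V\to B$ be the total space of the vector bundle $E=\pi_*L^m$. On $X_V=X\times_BV$ the bundle $L^m$ has a tautological section $s$. Put
$$
T=\{v\in V:\ s\text{ is nowhere a zero divisor on the fiber }X_v\}.
$$
Let $p:T\to B$ be the projection, and let $D\subset X_T$ be the zero scheme of $s$. By \cite[11.3.8]{EGA} and the properness of $\pi$, the set $T$ is open and $D$ is a relative effective Cartier divisor over $T$. The condition defining $T$ is unaffected by field extensions, so $T$ and $D$ commute with base change.

\begin{lemma}\label{universal}
{\rm(a)} The map $p$ is surjective, and $V\setminus T$ has codimension at least $2$ in the generic fiber of $V\to B$.

{\rm(b)} $(L,X_T,T)$ and $(L,D,T)$ are families, and they are smooth if $(L,X,B)$ is smooth. The second has relative dimension $n-1$ and Hilbert polynomial $P_m(k)=P(k)-P(k-m)$.
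\end{lemma}

\begin{proof}
(a) Let $Y$ be a geometric fiber of $\pi$. An element of $H^0(Y,L^m)$ is somewhere a zero divisor exactly when it vanishes on one of the finitely many associated subvarieties $W$ of $Y$. Since $L^m$ is very ample on $Y$, the sections vanishing on $W$ form a proper linear subspace, which has codimension at least $2$ if $\dim W\ge1$. In particular $T$ meets every fiber of $V$. The generic fiber of $\pi$ is integral, so it acquires no embedded components under field extension. There, every $W$ has dimension $n\ge1$.

(b) The map $\pi^*E\to L^m$ is surjective, since it is so on each fiber. The scheme $X_V$ is the total space of $\pi^*E$, and the zero scheme of $s$ is the total space of $\ker(\pi^*E\to L^m)$. Thus $T$ is a nonempty open subset of a vector bundle over $B$, while $X_T$ and $D$ are nonempty open subsets of vector bundles over $X$. All three are therefore integral, and smooth if $B$ and $X$ are. The remaining assertions hold because each fiber of $D\to T$ is a Cartier divisor in the system $|L^m|$ on a fiber of $X_T\to T$.
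\end{proof}

\begin{lemma}\label{descent}
Let $Q$ be a line bundle on $B$. Every trivialization of $p^*Q$ on $T$ is the pull-back of a unique trivialization of $Q$.
\end{lemma}

\begin{proof}
Uniqueness holds because $p$ is faithfully flat. So the question is local, and we may assume that $B=\operatorname{Spec}R$, $Q=\cO_B$ and $V=\mathbf A^N_R$. Let $F$ be the fraction field of $R$, and let $u$ be a unit on $T$. By Lemma \ref{universal}(a), $u$ is a rational function on $\mathbf A^N_F$ with no zero or pole in codimension one. Hence it is a constant $x/y$, with $x,y\in R$.

Given $b\in B$, choose $t\in T$ above $b$. Since $x=uy$ on the integral scheme $T$, the elements $x$ and $y$ generate the same ideal in $\cO_{T,t}$. By faithful flatness they generate the same ideal in $\cO_{B,b}$. So $x/y$ is a unit at every point of $B$.
\end{proof}

\section{Formulas for the two leading terms}

Write $\Delta f(k)=f(k)-f(k-1)$, and set
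$$
\delta(k)=\det\pi_*L^k,\qquad
\Lambda=\la L,\dots,L\ra_{X/B},\qquad
\Theta=\la K,L,\dots,L\ra_{X/B},
$$
the last for smooth families only. The precise form of Theorem \ref{main} is the following (compare \cite[Theorems 3 and 4]{PRS}).

\begin{theorem}\label{precise}
There is an integer $k_0=k_0(P)$ such that, for each $k\ge k_0$, the line bundle
$$
A_k=\Delta^{n+1}\delta(k)-\Lambda
$$
has a functorial trivialization, and for smooth families so does
$$
C_k=2\Delta^n\delta(k)-(2k-n)\Lambda+\Theta .
$$
\end{theorem}

\begin{proof}[Deduction of {\rm(\ref{KM})} and Theorem \ref{main}]
The trivializations of the $A_k$ identify all the bundles $\Delta^{n+1}\delta(k)$, $k\ge k_0$, with $\lambda_{n+1}:=\Delta^{n+1}\delta(k_0)$. Since $\Delta\binom kj=\binom{k-1}{j-1}$, the sequence $\delta(k)-\binom k{n+1}\lambda_{n+1}$ has trivial $(n+1)$-st difference. Its $n$-th differences are therefore all identified with their value $\lambda_n$ at $k_0$. Continuing downward, we obtain (\ref{KM}) functorially; this is how the $\lambda_j$ are defined in \cite[\S4]{PRS}. Any expansion (\ref{KM}) gives
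$$
\Delta^{n+1}\delta(k)\cong\lambda_{n+1},\qquad
\Delta^n\delta(k)\cong(k-n)\lambda_{n+1}+\lambda_n .
$$
Taking $k=k_0$ in Theorem \ref{precise}, we get $\lambda_{n+1}\cong\Lambda$ and
$$
2\lambda_n\cong(2k_0-n)\Lambda-\Theta-2(k_0-n)\Lambda\cong n\Lambda-\Theta\cong\la L^nK^{-1},L,\dots,L\ra .\qedhere
$$
\end{proof}

\section{Relative dimension zero}

We first prove Theorem \ref{precise} for $n=0$, with $k_0=r+1$. Now $\pi$ is finite and flat, so a line bundle $M$ on $X$ has a generator $e$ locally over $B$. The determinant of the isomorphism $e:\pi_*\cO_X\to\pi_*M$ is a generator $[e]$ of $\det\pi_*M-\det\pi_*\cO_X$, and $[fe]=N(f)[e]$. By (P3), the rule $[e]\mapsto\la e\ra$ defines a functorial isomorphism
\begin{equation}\label{norm}
\det\pi_*M\cong\delta(0)+\la M\ra .
\end{equation}
With $M=L^k$ this reads $\delta(k)\cong\delta(0)+k\Lambda$, which trivializes $A_k$. With $M=K$, and using (K2), it reads $-\delta(0)\cong\delta(0)+\Theta$. Hence
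$$
C_k\cong2\delta(0)+\Theta\cong0 .
$$

\section{Arbitrary relative dimension}

Let $n\ge1$. We treat the two parts together: $Q_k$ stands either for $A_k$, or for $C_k$ if the family is smooth. For $m\ge r$, let $D\to T$ be the universal hypersurface of \S3. A superscript $D$ denotes the objects of \S4 for the family $(L,D,T)$, which has relative dimension $n-1$.

\begin{lemma}\label{recursion}
For $k\ge r+m+n$ there is a functorial isomorphism
$$
Q_k^D\ \cong\ p^*\big(Q_k+Q_{k-1}+\dots+Q_{k-m+1}\big).
$$
\end{lemma}

\begin{proof}
We omit $p^*$ from the notation. For $\ell\ge r+m$, the sequence
$$
0\longrightarrow L^{\ell-m}\stackrel{s}{\longrightarrow}L^\ell\longrightarrow L^\ell|_D\longrightarrow0
$$
on $X_T$ has no higher cohomology on the fibers. It therefore pushes forward to an exact sequence of vector bundles on $T$, compatibly with base change. Taking determinants gives $\delta^D(\ell)\cong\delta(\ell)-\delta(\ell-m)$, and so
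\begin{equation}\label{delta}
\Delta^i\delta^D(k)\cong\sum_{j=0}^{m-1}\Delta^{i+1}\delta(k-j)\qquad(i=n-1,\,n).
\end{equation}
By (P2) and (P1),
\begin{equation}\label{Lambda}
\Lambda^D\cong\la L,\dots,L,L^m\ra\cong m\Lambda .
\end{equation}
Subtracting (\ref{Lambda}) from (\ref{delta}) with $i=n$ proves the lemma for $A_k$.

In the smooth case, (K1), (P2) and (P1) give
$$
\Theta^D\cong\la KL^m,L,\dots,L,L^m\ra\cong m\Theta+m^2\Lambda .
$$
Substituting in $C_k^D=2\Delta^{n-1}\delta^D(k)-(2k-n+1)\Lambda^D+\Theta^D$, we find
$$
C_k^D\cong\sum_{j=0}^{m-1}2\Delta^n\delta(k-j)-m(2k-n+1-m)\Lambda+m\Theta .
$$
The right side is $\sum_{j=0}^{m-1}C_{k-j}$, because $\sum_{j=0}^{m-1}\big(2(k-j)-n\big)=m(2k-n+1-m)$. Each isomorphism used commutes with base change.
\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
Assume the theorem in relative dimension $n-1$. Let $m\ge r$ and $k\ge\max\{r+m+n,\,k_0(P_m)\}$. By Lemma \ref{universal}(b), the induction hypothesis applies to $(L,D,T)$ and trivializes $Q_k^D$. By Lemmas \ref{recursion} and \ref{descent}, this trivialization descends to a unique trivialization of the following line bundle on $B$:
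$$
S_m(k)=Q_k+Q_{k-1}+\dots+Q_{k-m+1}.
$$

The descended trivialization is functorial. Indeed, a cartesian morphism $(L',X',B')\to(L,X,B)$ induces a cartesian morphism $(L',D',T')\to(L,D,T)$. We have two trivializations of $S_m(k)$ on $B'$: the one constructed there, and the one pulled back from $B$. They agree on $T'$, by the functoriality in Lemma \ref{recursion} and in the induction hypothesis. Hence they agree on $B'$, by the uniqueness in Lemma \ref{descent}.

It remains to observe that
\begin{equation}\label{subtract}
Q_k\cong S_{r+1}(k)-S_r(k-1).
\end{equation}
Both terms on the right have been trivialized as soon as
$$
k\ \ge\ k_0(P):=\max\{2r+n+1,\ k_0(P_{r+1}),\ k_0(P_r)+1\}.
$$
Since $r$ depends only on $P$, the resulting trivialization of $Q_k$ is functorial.
\end{proof}

{\it Remark 3.} The construction involves no choice of sections, embeddings or open covers. It does use one universal convention, namely the degrees $r(P)$ and $r(P)+1$ in (\ref{subtract}). The theorem does not require a comparison with the isomorphisms given by other conventions, and we make none.

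When $L$ is relatively very ample, as is assumed in \cite[\S3]{PRS}, this convention can be dropped by taking $m=1$ at each stage. Indeed, \S3 uses only that $E$ is a vector bundle which generates $L^m$ and embeds the fibers. So over an affine open subset of $B$ we may take $E$ to be free on finitely many sections of $L$ which embed $X$. Two choices $E$ and $E'$ both give the same trivialization as $E\oplus E'$, by functoriality in dimension $n-1$, so the local trivializations glue. Lemma \ref{descent} then says that the isomorphism obtained from a hyperplane section does not depend on the hyperplane.

\medskip
{\it Remark 4.} Smoothness was used only to ensure that $K$ is a line bundle satisfying (K1) and (K2). Having Gorenstein fibers is inherited by $D\to T$. Hence the same proof gives part (2) of Theorem \ref{main} for every family with Gorenstein fibers over a Noetherian base, with $K$ the relative dualizing sheaf.

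\begin{thebibliography}{PRS}\small

\bibitem[BE]{BE} S. Boucksom and D. Eriksson, {\it Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. 378 (2021); arXiv:1805.01016.

\bibitem[BH]{BH} W. Bruns and J. Herzog, {\it Cohen-Macaulay rings}, revised edition, Cambridge Univ. Press, 1998.

\bibitem[C]{C} B. Conrad, {\it Grothendieck duality and base change}, Lecture Notes in Math. 1750, Springer, 2000.

\bibitem[De]{De} P. Deligne, {\it Le d\'eterminant de la cohomologie}, Contemp. Math. 67 (1987), 93--177.

\bibitem[Do]{Do} P. Dolce, {\it Explicit Deligne pairing}, arXiv:1911.05367.

\bibitem[Du]{Du} F. Ducrot, {\it Cube structures and intersection bundles}, J. Pure Appl. Algebra 195 (2005), 33--73.

\bibitem[EF1]{EF1} D. Eriksson and G. Freixas i Montplet, {\it Deligne-Riemann-Roch and intersection bundles}, arXiv:2305.13129.

\bibitem[EF2]{EF2} D. Eriksson and G. Freixas i Montplet, {\it The Deligne-Riemann-Roch isomorphism}, arXiv:2509.05077.

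\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[El]{El} R. Elkik, {\it Fibr\'es d'intersections et int\'egrales de classes de Chern}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 195--226.

\bibitem[G]{G} G. Gotzmann, {\it Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. 158 (1978), 61--70.

\bibitem[Kl]{Kl} S. Kleiman, {\it Relative duality for quasi-coherent sheaves}, Compositio Math. 41 (1980), 39--60.

\bibitem[KM]{KM} F. Knudsen and D. Mumford, {\it The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976), 19--55.

\bibitem[Li]{Li} Q. Liu, {\it Algebraic geometry and arithmetic curves}, Oxford Univ. Press, 2002.

\bibitem[MG]{MG} E. Mu\~noz Garc\'\i a, {\it Fibr\'es d'intersection}, Compositio Math. 124 (2000), 219--252.

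\bibitem[PRS]{PRS} D. H. Phong, J. Ross and J. Sturm, {\it Deligne pairings and the Knudsen-Mumford expansion}, J. Differential Geom. 78 (2008), 475--496; arXiv:math/0612555.

\bibitem[RG]{RG} M. Raynaud and L. Gruson, {\it Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[X]{X} M. Xia, {\it Deligne-Riemann-Roch theorems I. Uniqueness of Deligne pairings and degree $1$ part of Deligne-Riemann-Roch isomorphisms}, arXiv:1710.09731.

\bibitem[Z]{Z} S. Zhang, {\it Heights and reductions of semi-stable varieties}, Compositio Math. 104 (1996), 77--105.

\end{thebibliography}

\end{document}
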